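\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\h{{\rm h}}
\def\v{{\rm v}}
\def\p{\partial}
\def\na{\nabla}
\def\D{\Delta}
\def\e{\varepsilon}
\def\dH{\dot H}
\def\dive{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}
\def\LL{L^\infty_\v(L^2_\h)}
\def\Bh{B^{0,\frac12}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\begin{document}

\title[Navier-Stokes system with large vertical viscosity]
{Global solutions to 3-D Navier-Stokes system with large vertical viscosity and large horizontal Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
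We study the three dimensional Navier-Stokes system with viscosities $\nu_\v\geq\nu_\h>0$ in the vertical and horizontal variables. We prove that it has a global smooth solution as soon as the $\LL$ norm of the initial data is small compared to $\sqrt{\nu_\h\nu_\v}$. For a fixed smooth integrable datum and $\nu_\h\le1$, the condition $\nu_\v\geq C\nu_\h^{-\alpha}$ suffices for any $\alpha>1/4$. When $\nu_\h=0$, we construct a smooth datum for which no solution stays bounded in $H^1$, however large $\nu_\v$ is.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the anisotropic incompressible Navier-Stokes system
\begin{equation}\label{NS}
\begin{cases}
\p_tu+u\cdot\na u-\nu_\h\D_\h u-\nu_\v\p_3^2u=-\na p\quad\mbox{in }\ \R^+\times\R^3,\\
\dive u=0,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $u=(u^\h,u^3)$ is the velocity, $p$ the pressure and $\D_\h=\p_1^2+\p_2^2$. We ask how large $\nu_\v$ has to be, given $u_0$ and a small $\nu_\h$, for the solution to remain regular for all time.

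We first review what is known. For $\nu_\h=\nu_\v=\nu$, Leray \cite{Leray} constructed global weak solutions. Fujita and Kato \cite{FK} obtained global strong ones when $\|u_0\|_{\dH^{1/2}}\le c\nu$, and Koch and Tataru \cite{KT} reached the space ${\rm BMO}^{-1}$. These norms are invariant under the scaling
\begin{equation}\label{scale}
u_\lambda(t,x)\eqdefa\lambda u(\lambda^2t,\lambda x).
\end{equation}
For any $\nu_\v\ge0$, Paicu \cite{Paicu} proved global existence when $\|u_0\|_{\Bh}\le c\nu_\h$ (the Besov norms are defined in Section \ref{S3}). Large data which vary slowly in $x_3$ were treated by Chemin and Gallagher \cite{CG}, Chemin and Zhang \cite{CZ15}, and Liu, Paicu and Zhang \cite{LPZ}.

The effect of a large $\nu_\v$ in $\R^3$ was first studied by Liu and Zhang \cite{LZ}. For $\nu_\h=1$ and $\curl u_0\in L^{3/2}$, they proved global well-posedness if
$$
\sqrt{\nu_\v}\geq C\bigl(M_0+M_0^{\frac14}\bigr)\with M_0=\|\p_1u_0^2-\p_2u_0^1\|_{L^{3/2}}^{\frac32}+\bigl\||D_\h|^{-\frac12}\na u_0^3\bigr\|_{L^2}^2 .
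$$
After rescaling, and for a fixed datum, this reads $\nu_\v\gtrsim\nu_\h^{-3}$ as $\nu_\h\to0$, or $\nu_\v\gtrsim\nu_\h^{-2}$ if $u_0^3=0$. Paicu and Zhang then allowed the data to contain a large slowly varying part.

\begin{thm}[\cite{PZ}, Theorem 1.2]\label{thmPZ}
{\sl Let $\nu_\v\ge\nu_\h>0$, $\theta\in[0,1/2[$ and $\gamma\in]0,1[$. Consider
\begin{equation}\label{data}
u_0(x)=\bigl(\bar u_0^\h(x_\h,\e x_3),0\bigr)+v_0(x),\qquad \dive_\h\bar u_0^\h=\dive v_0=0,
\end{equation}
with $v_0\in\mathcal B^{\frac12,0}\cap\Bh$, $\bar u^\h_0\in H^1\cap L^\infty_\v(H^1_\h\cap\dH^{-\gamma}_\h)$ and $\p_3^j\bar u_0^\h\in L^2_\v(\dH^{-\frac12}_\h\cap\dH_\h^{\frac12})$ for $j\le2$. Put $\mathcal A_0=\|v_0\|_{\mathcal B^{\frac12,0}}\|v_0\|_{\mathcal B^{\frac12,0}\cap\Bh}$. If
\begin{equation}\label{condPZ}
\Bigl(\bigl(\mathcal A_0^{\frac12}+\mathcal A_0\bigr)\bigl(\nu_\h^{-\frac78}+\nu_\h^{\frac18}\bigr)\nu_\v^{-\frac18}+\e^{1-\theta}\nu_\h^{-1+\frac\theta2}\nu_\v^{-\frac\theta2}\Bigr)\mathcal A\le c\nu_\h,
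\end{equation}
where $\mathcal A$ is an explicit iterated exponential of $1/\nu_\h$ and of norms of $\bar u_0^\h$, then \eqref{NS} has a unique global solution with $u\in C_b(\R^+;\Bh)$ and $\na u\in L^2(\R^+;\Bh)$.}
\end{thm}

For fixed $v_0\ne0$, this requires $\nu_\v\gtrsim\nu_\h^{-15}\mathcal A^8$. Our main result replaces \eqref{condPZ} by a condition on a single norm, with no structure imposed on the data.

\begin{thm}\label{thm1}
{\sl There is an absolute constant $c_0>0$ with the following property. Let $\nu_\v\geq\nu_\h>0$, and let $u_0\in\LL$ be a solenoidal vector field such that
\begin{equation}\label{cond1}
\|u_0\|_{\LL}\le c_0\sqrt{\nu_\h\nu_\v}.
\end{equation}
Then \eqref{NS} has a global mild solution $u$, which is smooth for $t>0$ and satisfies
\begin{equation}\label{est1}
\sup_{t>0}\|u(t)\|_{\LL}\le2\|u_0\|_{\LL}\andf\sup_{t>0}\sqrt t\,\|u(t)\|_{L^\infty}<\infty .
\end{equation}
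If $u_0\in\dH^{\frac12}$, then $u$ is the unique solution in $C_b(\R^+;\dH^{\frac12})\cap L^2(\R^+;\dH^{\frac32})$. If $u_0\in\dH^{\frac12}\cap\Bh$, then also $u\in C_b(\R^+;\Bh)$ and $\na u\in L^2(\R^+;\Bh)$.}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] The data of Theorem \ref{thmPZ} belong to $\dH^{\frac12}\cap\Bh$. Moreover $\Bh\hookrightarrow\LL$, and the $\LL$ norm is invariant under dilations in $x_3$. Hence these data generate a global solution in the class of Theorem \ref{thmPZ}, for \emph{every} $\e>0$, as soon as
$$
\nu_\v\geq\max\Bigl\{\nu_\h,\ C\nu_\h^{-1}\bigl(\|v_0\|_{\Bh}+\|\bar u^\h_0\|_{\LL}\bigr)^2\Bigr\}.
$$
The power $15$ becomes $1$, the factor $\mathcal A$ disappears, and no other norm of the data enters the condition.

\item[(2)] Under \eqref{cond1}, the horizontal Reynolds number $\|u_0\|_{\LL}/\nu_\h$ can be as large as $c_0\sqrt{\nu_\v/\nu_\h}$. On the other hand, \eqref{condPZ} can also be met with $\nu_\v$ fixed, by taking $\e$ and $\mathcal A_0$ small. That regime, which goes back to \cite{CG,CZ15}, is not contained in Theorem \ref{thm1}.
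\end{itemize}
\end{rmk}

For data of finite energy, the power of $\nu_\h$ can be lowered further.

\begin{thm}\label{thm2}
{\sl {\rm(1)} For any $\eta\in]0,1[$ there is $c_\eta>0$ such that, if $\nu_\v\ge\nu_\h>0$ and the solenoidal field $u_0\in H^1$ satisfies
\begin{equation}\label{cond2}
\|u_0\|_{L^2}^2\bigl(\|\na u_0^\h\|_{L^2}^2+\nu_\v\|u_0^3\|_{L^\infty}\bigr)\le c_\eta\,\nu_\h^{1+\eta}\nu_\v^{3-\eta},
\end{equation}
then \eqref{NS} has a unique global solution in $C(\R^+;H^1)\cap L^2_{\rm loc}(\R^+;H^2)$.

{\rm(2)} Let $u_0\in L^1\cap H^\infty$ be solenoidal and let $\alpha>1/4$. There is $C=C(u_0,\alpha)$ such that \eqref{NS} has a unique global solution in $C(\R^+;H^\infty)$ whenever
\begin{equation}\label{cond3}
0<\nu_\h\le1\andf\nu_\v\geq C\nu_\h^{-\alpha}.
\end{equation}}
\end{thm}

In particular, the product $\nu_\h\nu_\v$ may tend to zero.

One would like a threshold which does not depend on $\nu_\h$ at all. In the strip $\R^2\times]0,1[$, Theorem 1.3 of \cite{PZ} provides one: for $\nu_\h=0$, data which are small compared to $\nu_\v$ in $L^2\cap\mathcal B^2_\h$ generate solutions which stay bounded in that space. The case of $\R^3$ is left open in \cite{PZ}; see also \cite{LWZ}. In $\R^2$, Paicu and Zhu \cite{PZhu} recently proved stability under symmetry and weight assumptions. We show that the statement is false in $\R^3$.

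\begin{thm}\label{thm3}
{\sl There is a solenoidal field $u_0\in H^\infty(\R^3)$ such that, for $\nu_\h=0$ and every $\nu_\v>0$, the system \eqref{NS} has no global weak solution with
\begin{equation}\label{class}
u,\ \na_\h u\in L^\infty(\R^+;L^2)\andf\p_3u\in L^2_{\rm loc}(\R^+;L^2).
\end{equation}}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] By the change of unknown $u\mapsto\mu u(\mu t,x)$, the conclusion also holds for $\mu u_0$, for every $\mu>0$. Since $H^3\hookrightarrow L^2\cap\mathcal B^2_\h$, and the latter norm controls $\|\na_\h u\|_{L^2}$, Theorem 1.3 of \cite{PZ} does not extend to $\R^3$. Likewise, the zero solution is unstable in $H^s$ for every $s\geq1$.

\item[(2)] Theorem \ref{thm3} does not decide between blow-up in finite time and growth in infinite time. We have not been able to prove or disprove that mere global smoothness holds for $\nu_\v\geq C(u_0)$ and all $\nu_\h\in[0,1]$. We do not claim that the exponents in \eqref{cond1} and \eqref{cond3} are optimal.
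\end{itemize}
\end{rmk}

We end this section with some notations. We write $a\lesssim b$ for $a\le Cb$, where $C$ does not depend on the viscosities, nor on the parameters $\delta,\beta,z_0$ introduced below. Constants which depend on the viscosities are denoted by $C_\nu$. We set $\R^+=[0,\infty[$ and $H^\infty=\bigcap_sH^s$. A \emph{smooth solution} is one which is continuous in time with values in $H^\infty$. For a function $f(y,z)$ on $\R^2\times\R$, we put
$$
\langle f\rangle\eqdefa\int_{\R^2}f(y,z)\,dy\andf|f|_r\eqdefa\|f(\cdot,z)\|_{L^r(\R^2)}.
$$
Both are functions of $z$.

\section{Ideas of the proof and structure of the paper}\label{S2}

Let $\delta\eqdefa\sqrt{\nu_\h/\nu_\v}\le1$. Given $L,\beta>0$, we define
\begin{equation}\label{resc}
U(t,y,z)=(v,w)(t,y,z)\eqdefa\frac L{\beta\nu_\v}\,u\Bigl(\frac{L^2t}{\nu_\v},\delta Ly,Lz\Bigr),
\end{equation}
where $v$ is the horizontal part of $U$. With $\na^\delta\eqdefa(\delta^{-1}\na_\h,\p_z)$, the system \eqref{NS} becomes
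\begin{equation}\label{S}
\p_tU+\beta\,U\cdot\na^\delta U-\D U=-\beta\na^\delta P,\qquad\dive_\h v=-\delta\p_zw.
\end{equation}
Furthermore,
\begin{equation}\label{normsc}
\|U\|_{\LL}=\frac{\|u\|_{\LL}}{\beta\sqrt{\nu_\h\nu_\v}}.
\end{equation}
Thus \eqref{cond1} corresponds to $U$ of size one and $\beta$ small. The horizontal transport, of size $\beta/\delta$, may be arbitrarily large, so we can only use quantities in whose evolution it cancels. The basic one is the energy of a horizontal plane. Let
$$
e\eqdefa|U|_2^2,\qquad d\eqdefa|\na U|_2^2,\qquad\mathcal H\eqdefa\p_t-\p_z^2 .
$$
For any scalar $f$ we have $\langle U\cdot\na^\delta f\rangle=\p_z\langle wf\rangle$. Therefore
\begin{equation}\label{eqe}
\mathcal He+2d=-\beta\p_zF\with F\eqdefa\bigl\langle(|U|^2+2P)w\bigr\rangle,
\end{equation}
and $\delta$ no longer appears. This one dimensional heat equation was used by Wang, Wu and Zhang \cite{WWZ} for one component regularity criteria, following the work of Chae and Wolf \cite{CW}.

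If there were no pressure in $F$, Ladyzhenskaya's inequality would give $|\p_zF|\lesssim\sqrt e\,d$, and $e$ would obey the maximum principle for small $\beta$. As $P$ is nonlocal in $z$, we need a subcritical bound for $F$ instead. We get it from the vertical vorticity, from $\delta\p_zU$ and from the $L^4$ norm of $w$. The use of the vertical vorticity together with $u^3$ is inspired by \cite{CZ16,LZ}. One term, of size $|w|_4^4\,d$, cannot be absorbed by the dissipation of these quantities. We absorb it by estimating $(8+e)|w|_4^4$ in place of $|w|_4^4$, so that \eqref{eqe} produces this very term with a good sign. This adapts a classical device for parabolic systems with quadratic growth in the gradient.

The paper is organized as follows.

Section \ref{S3} collects some facts on the local theory and on the pressure.

Section \ref{S4} contains the {\it a priori} estimates for \eqref{S}.

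Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{S5} and \ref{S6}.

Section \ref{S7} deals with the case $\nu_\h=0$.

Two lemmas of Section \ref{S4} are proved in the Appendix.

\section{Basics on the local theory and on the pressure}\label{S3}

Let $\D_j$, $\D_k^\h$ and $\D_\ell^\v$ be the homogeneous dyadic blocks in $x$, $x_\h$ and $x_3$ (see \cite{BCD}). The norms used in the introduction are
\begin{gather*}
\|a\|_{\Bh}=\sum_{\ell}2^{\frac\ell2}\|\D_\ell^\v a\|_{L^2},\qquad\|a\|_{\mathcal B^{\frac12,0}}=\sum_\ell\bigl\||D_\h|^{\frac12}\D^\v_\ell a\bigr\|_{L^2},\\
\|a\|_{\mathcal B^2_\h}=\sum_k2^{2k}\|\D_k^\h a\|_{L^2}.
\end{gather*}

Let $\nu_\v\ge\nu_\h>0$ and $\D_\nu=\nu_\h\D_\h+\nu_\v\p_3^2$. Since $\D_\nu$ is elliptic, the Fujita-Kato theory (\cite{FK}, \cite[Chapter 5]{BCD}) applies with the same proofs, and gives the following facts.
\begin{itemize}
\item A solenoidal $u_0\in\dH^{\frac12}$ generates a unique maximal solution in $C([0,T^*[;\dH^{\frac12})\cap L^2_{\rm loc}([0,T^*[;\dH^{\frac32})$. It keeps the $H^s$ regularity of $u_0$ for $s\ge1/2$, and it depends continuously on $u_0$ on compact subintervals of $[0,T^*[$.
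\item If $T^*<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded as $t\to T^*$.
\item If $\|u_0\|_{\dH^{1/2}}\le c\nu_\h$, then $T^*=\infty$, $u\in L^2(\R^+;\dH^{\frac32})$ and $\|u(t)\|_{\dH^{1/2}}\le\|u_0\|_{\dH^{1/2}}$.
\end{itemize}
A mild solution is a solution of
\begin{equation}\label{mild}
u(t)=e^{t\D_\nu}u_0-\int_0^t\mathcal O_{t-s}*(u\otimes u)(s)\,ds,
\end{equation}
where $\mathcal O_t$ is the kernel of $e^{t\D_\nu}\mathbb P\dive$ and $\mathbb P$ is the Leray projector. The symbol is a Gaussian times a smooth homogeneous function of degree one, so that $|\mathcal O_t(x)|\le C_\nu(\sqrt t+|x|)^{-4}$.

\begin{lem}\label{lemLinf}
{\sl Let $u$ be a smooth solution of \eqref{NS} on $[t_0,t_1]$, with $t_1\le t_0+1$. If the $L^4$ norm of $u(t)$ on every unit ball is at most $A$ for $t\in[t_0,t_1]$, then $\|u(t)\|_{L^\infty}\le C_{\nu,A}(t-t_0)^{-\frac38}$.}
\end{lem}

\begin{proof}
For $\tau\le1$, the sum over unit cubes of the $L^{4/3}$ norms of $\mathcal O_\tau$ is at most $C_\nu\tau^{-7/8}$. For the heat kernel this sum is at most $C_\nu\tau^{-3/8}$. Hence
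$$
\|u(t)\|_{L^\infty}\le C_\nu A\Bigl((t-t_0)^{-\frac38}+\int_{t_0}^t(t-s)^{-\frac78}\|u(s)\|_{L^\infty}\,ds\Bigr),
$$
and the singular Gronwall lemma gives the result.
\end{proof}

To localize in $z$, we use the weights
$$
\phi(z)\eqdefa\frac1{\cosh(z-z_0)},\quad z_0\in\R,\qquad\mbox{which satisfy}\quad|\phi'|,\,|\phi''|\le\phi .
$$

\begin{lem}\label{lemP}
{\sl Let $(U,P)$ be a smooth solution of \eqref{S} and $1<q,r<\infty$. Then $\|P\|_{L^q}\le C_q\|U\|_{L^{2q}}^2$. If $e\le1$, then also
\begin{equation}\label{estP}
\int_\R\phi\,|P|_r^q\,dz\le C_{q,r}\Bigl(\int_\R\phi\,|U|_{2r}^{2q}\,dz+1\Bigr).
\end{equation}}
\end{lem}

\begin{proof}
In the variables $(\delta y,z)$, $P$ is obtained from $U\otimes U$ by double Riesz transforms. These are bounded on $L^q_\v(L^r_\h)$ (see \cite{BCP}), and a dilation in $y$ does not change the operator norm. This proves the first assertion.

For $z\in[j,j+1]$, we split $U\otimes U$ into its restrictions to $\{j-1\le z\le j+2\}$ and to the complement. The first part contributes at most $C\int_{j-1}^{j+2}|U|_{2r}^{2q}\,dz$ to $\int_j^{j+1}|P|_r^q\,dz$. The second part is convolved with a kernel bounded by $C\delta^2(\delta^2|y|^2+z^2)^{-3/2}$. The $L^r_\h$ norm of this kernel is at most $C\delta^{2-\frac2r}|z|^{-3+\frac2r}$, which is integrable on $\{|z|\ge1\}$. Since $|U\otimes U|_1\le1$, the second part contributes $O(1)$ to $|P|_r$. Multiplying by $\phi(j)$ and summing over $j$ gives \eqref{estP}.
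\end{proof}

\section{The {\it a priori} estimates of $U$}\label{S4}

In this section, $U=(v,w)$ is a smooth solution of \eqref{S} with $\delta,\beta\in]0,1]$. Integrals are taken with respect to $z\in\R$ unless otherwise indicated. We set $Dv\eqdefa(\na_\h v,\delta\p_zv)$ and
$$
H\eqdefa|Dv|_2^2,\qquad K\eqdefa|\na Dv|_2^2,\qquad m\eqdefa|w|_4^4,\qquad N\eqdefa|w\na w|_2^2 .
$$
The aim is to prove the following proposition.

\begin{prop}\label{prop}
{\sl There are absolute constants $\beta_0,C_0>0$ such that, if $\beta\le\beta_0$ and $e\le1$ on $[0,1]\times\R$, then for all $z_0\in\R$
$$
e(1,z_0)\le\sup_ze(0,z)+C_0\beta\andf\int_{z_0-1}^{z_0+1}|U(1)|_4^4\,dz\le C_0 .
$$}
\end{prop}

We need two lemmas, whose proofs are given in the Appendix.

\begin{lem}\label{lemH}
{\sl There holds
$$
\frac d{dt}\int\phi H+\int\phi K\lesssim\beta^2\int\phi\Bigl(|w\p_zv|_2^2+\bigl||U||Dv|\bigr|_2^2\Bigr)+\int\phi\bigl(H+|P|_2^2\bigr).
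$$
If $\phi$ is replaced by $1$, the same inequality holds without the last integral.}
\end{lem}

\begin{lem}\label{lemGN}
{\sl If $e\le1$, then
$$
|U|_4^4\lesssim H+m\lesssim d,\qquad|U|_4^8+|U|_6^6\lesssim K+N\andf\int\phi H^2\lesssim\int\phi K+1 .
$$}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop}]
Let us denote
$$
M\eqdefa\int\phi\bigl(H+(8+e)m\bigr),\quad Q\eqdefa\int\phi\,(K+N+md),\quad\pi_r\eqdefa|P|_r+|U|_{2r}^2 .
$$
Lemmas \ref{lemP} and \ref{lemGN} give
\begin{equation}\label{pi}
\int\phi\,\pi_2^2\lesssim M+1\lesssim\int\phi d+1\andf\int\phi\,(\pi_2^4+\pi_3^3)\lesssim Q+1 .
\end{equation}
Note also that $|F|\le2\pi_2$, because $|w|_2\le1$.

\smallskip
\noindent{\it Step 1. The energy.} Multiplying \eqref{eqe} by $\phi$ and using \eqref{pi}, we find
$$
\frac d{dt}\int\phi e+2\int\phi d=\int\phi''e+\beta\int\phi'F\le C+C\beta\int\phi d .
$$
For $\beta_0$ small enough, this yields
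\begin{equation}\label{diss}
\int_0^1\!\!\int\phi d\,dz\,dt\lesssim1 .
\end{equation}

\smallskip
\noindent{\it Step 2. The horizontal velocity.} By Ladyzhenskaya's inequality and $|\na_\h\p_zv|_2^2\le K$, we have
\begin{gather*}
|w\p_zv|_2^2\le m^{\frac12}|\p_zv|_4^2\lesssim(md)^{\frac12}K^{\frac12}\le md+K,\\
\bigl||U||Dv|\bigr|_2^2\lesssim|U|_4^2H^{\frac12}K^{\frac12}\lesssim|U|_4^8+H^2+K .
\end{gather*}
Thus Lemmas \ref{lemH} and \ref{lemGN}, together with \eqref{pi}, imply
\begin{equation}\label{estH}
\frac d{dt}\int\phi H+\int\phi K\lesssim\beta^2Q+\int\phi d+1 .
\end{equation}

\smallskip
\noindent{\it Step 3. The vertical velocity.} We multiply the equation of $w$ by $4w^3$ and integrate in $y$, to get
$$
\mathcal Hm+12N=-\beta\p_zF_1+12\beta\langle Pw^2\p_zw\rangle\with F_1\eqdefa\langle w^5+4Pw^3\rangle .
$$
The Cauchy-Schwarz inequality gives $|\p_ze|\le2\sqrt d$ and $|\p_zm|\le4\sqrt{mN}$. Hence
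$$
2|\p_ze\,\p_zm|\le md+64N .
$$
Since $\mathcal H[(8+e)m]=(8+e)\mathcal Hm+m\mathcal He-2\p_ze\,\p_zm$, we deduce from \eqref{eqe} that
\begin{equation}\label{prod}
\begin{split}
&\mathcal H\bigl[(8+e)m\bigr]+32N+md\le\beta\mathcal R\with\\
&\mathcal R\eqdefa(8+e)\bigl(12\langle Pw^2\p_zw\rangle-\p_zF_1\bigr)-m\p_zF .
\end{split}
\end{equation}
As $|w|_6\le\pi_3^{1/2}$, H\"older's inequality gives
$$
|F_1|\lesssim\sqrt m\,\pi_3^{\frac32}\andf|\langle Pw^2\p_zw\rangle|\le\sqrt N\,\pi_3^{\frac32}.
$$
Integrating by parts in the terms containing $\p_zF_1$ and $\p_zF$, we obtain
\begin{align*}
\Bigl|\int\phi\mathcal R\Bigr|&\lesssim\int\phi\Bigl(\bigl(\sqrt N+\sqrt m+\sqrt{md}\,\bigr)\pi_3^{\frac32}+\bigl(m+\sqrt{mN}\,\bigr)\pi_2\Bigr)\\
&\lesssim\int\phi\bigl(N+m+md+m^2+\pi_3^3+\pi_2^4\bigr)\lesssim Q+\int\phi d+1 ,
\end{align*}
where we used $m\lesssim d$ and \eqref{pi}. Now we integrate \eqref{prod} against $\phi$ and add \eqref{estH}. This leads to
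$$
\frac{dM}{dt}+Q\le C\beta Q+C\Bigl(\int\phi d+1\Bigr).
$$
We take $\beta_0\le1/C$. Since $M\lesssim\int\phi d$, it follows that $\frac d{dt}(tM)\lesssim\int\phi d+1$ on $[0,1]$. Then \eqref{diss} ensures that
\begin{equation}\label{estM}
M(t)\lesssim\frac1t\quad\mbox{for }\ 0<t\le1 .
\end{equation}
As $\int\phi|U|_4^4\lesssim M$, the second assertion of the proposition follows.

\smallskip
\noindent{\it Step 4. The bound of $e$.} By \eqref{pi} and \eqref{estM}, we have $\int\phi F^2\lesssim1/t$. The one dimensional heat kernel $G_s$ satisfies $\int|G_s'(z)|^2\cosh z\,dz\lesssim s^{-3/2}$ for $s\le1$. Since $d\geq0$, Duhamel's formula for \eqref{eqe} gives
\begin{align*}
e(1,z_0)&\le\sup_ze(0,z)+\beta\int_0^1\!\!\int|G'_{1-t}(z_0-z)|\,|F(t,z)|\,dz\,dt\\
&\le\sup_ze(0,z)+C\beta\int_0^1(1-t)^{-\frac34}t^{-\frac12}\,dt .
\end{align*}
The last integral is finite, and the proposition is proved.
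\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{S5}

We fix $c_0$ such that $4c_0\le\min\{1,\beta_0,1/(4C_0)\}$.

\smallskip
\noindent{\it Step 1. Smooth data.} Let $u_0\in H^\infty$ satisfy $0<a\eqdefa\|u_0\|_{\LL}\le2c_0\sqrt{\nu_\h\nu_\v}$. Suppose that $\|u(t)\|_{\LL}\le2a$ on $[0,T]$ for some $T\in]0,T^*[$. We apply \eqref{resc} with
$$
L=\sqrt{\nu_\v T}\andf\beta=\frac{2a}{\sqrt{\nu_\h\nu_\v}}\le4c_0 .
$$
By \eqref{normsc}, we have $e\le1$ on $[0,1]\times\R$ and $e(0,\cdot)\le1/4$. Proposition \ref{prop} then gives $e(1,\cdot)\le1/2$. In the original variables, its two conclusions read
\begin{equation}\label{back}
\|u(T)\|_{\LL}\le\sqrt2\,a\andf\sup_{z_0}\int_{|x_3-z_0|\le\sqrt{\nu_\v T}}|u(T,x)|^4\,dx\le\frac{C_\nu}{\sqrt T}.
\end{equation}
The map $t\mapsto\|u(t)\|_{\LL}$ is continuous, so \eqref{back} holds for all $T\in]0,T^*[$. These bounds are invariant under \eqref{scale}. Applying Lemma \ref{lemLinf} on $[1/2,1]$ to $u_\lambda$ with $\lambda=\sqrt t$, we get
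\begin{equation}\label{Linf}
\|u(t)\|_{L^\infty}\le C_\nu t^{-\frac12}.
\end{equation}
In particular, $T^*=\infty$.

\smallskip
\noindent{\it Step 2. General data.} Let $u_0$ satisfy \eqref{cond1}. Let $\varrho_n$ be a nonnegative mollifying sequence on $\R^3$. Let $\psi\in C_c^\infty(\R^2;[0,1])$ and $\chi\in C_c^\infty(\R;[0,1])$ be even and equal to $1$ near $0$. We define $b_n\eqdefa\varrho_n*\bigl(1-\psi(nD_\h)\bigr)u_0$ and
$$
u_{0,n}\eqdefa\chi\Bigl(\frac{x_3}{R_n}\Bigr)b_n-\frac1{R_n}\chi'\Bigl(\frac{x_3}{R_n}\Bigr)\bigl(\na_\h\D_\h^{-1}b_n^3,0\bigr),\qquad R_n\geq n^2 .
$$
These fields are solenoidal, belong to $H^\infty$ and tend to $u_0$ in $\mathcal S'$. They satisfy
$$
\|u_{0,n}\|_{\LL}\le(1+C/n)\|u_0\|_{\LL}.
$$
If $u_0\in\dH^{\frac12}$, then $b_n\in H^\infty$ and $b_n\to u_0$ in $\dH^{\frac12}$. In this case we choose $R_n$ so large that $u_{0,n}\to u_0$ in $\dH^{\frac12}$.

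For large $n$, Step 1 provides global solutions $u_n$ which satisfy \eqref{back} and \eqref{Linf}. By parabolic smoothing, a subsequence converges with all its derivatives, locally uniformly for $t>0$. The limit $u$ satisfies \eqref{est1}. We pass to the limit in \eqref{mild} by dominated convergence. For $s\le t/2$ we use \eqref{back} and $\|\mathcal O_\tau\|_{L^1_\v(L^\infty_\h)}\le C_\nu\tau^{-3/2}$. For $s\geq t/2$ we use \eqref{Linf} and $\|\mathcal O_\tau\|_{L^1}\le C_\nu\tau^{-1/2}$.

If $u_0\in\dH^{\frac12}$, continuous dependence shows that $u$ is the Fujita-Kato solution on $[0,T^*[$. Then \eqref{Linf} forces $T^*=\infty$.

\smallskip
\noindent{\it Step 3. Global bounds.} For $u_0\in\dH^{\frac12}$, we use the argument of Gallagher, Iftimie and Planchon \cite{GIP}. Let $u_\flat$ be the global solution generated by a low frequency part of $u_0$ which is very small in $\dH^{\frac12}$. Then $\tilde u=u-u_\flat$ has finite energy, and
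$$
\frac12\frac d{dt}\|\tilde u\|_{L^2}^2+\nu_\h\|\na\tilde u\|_{L^2}^2\le C\|u_\flat\|_{L^3}\|\na\tilde u\|_{L^2}^2\le\frac{\nu_\h}2\|\na\tilde u\|_{L^2}^2 .
$$
Hence $\tilde u\in L^4(\R^+;\dH^{\frac12})$, so that $\|u(t_1)\|_{\dH^{1/2}}\le c\nu_\h$ for some $t_1$. The small data theory gives $u\in C_b(\R^+;\dH^{\frac12})\cap L^2(\R^+;\dH^{\frac32})$.

It follows that $u\otimes u\in L^2(\R^+;\dH^{\frac12})$. The heat estimate then shows that the sequence $2^j\|\D_ju\|_{L^4(\R^+;L^2)}$ belongs to $\ell^2$. By Bony's decomposition, the sequence $2^{j/2}\|\D_j(u\otimes u)\|_{L^2(\R^+;L^2)}$ belongs to $\ell^1$. The same is true with $\D^\v_\ell$ in place of $\D_j$, because $\D_\ell^\v\D_j=0$ for $\ell>j+2$. Finally, the energy estimate gives
$$
\|\D_\ell^\v u\|_{L^\infty(\R^+;L^2)}+\|\na\D^\v_\ell u\|_{L^2(\R^+;L^2)}\le C_\nu\bigl(\|\D^\v_\ell u_0\|_{L^2}+\|\D_\ell^\v(u\otimes u)\|_{L^2(\R^+;L^2)}\bigr).
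$$
If $u_0\in\Bh$, we multiply by $2^{\ell/2}$ and sum over $\ell$ to obtain the last assertion. This finishes the proof of Theorem \ref{thm1}.\qed

\section{The proof of Theorem \ref{thm2}}\label{S6}

\begin{proof}[Proof of part {\rm(1)}]
Mollification does not increase the left side of \eqref{cond2}. By Lemma \ref{lemLinf} and continuous dependence, it therefore suffices to bound $\|u(t)\|_{L^4}$, uniformly in time, for smooth solutions.

We apply \eqref{resc} with $\beta=1$ and $L=\|u_0\|_{L^2}^2/(\nu_\h\nu_\v)$. Then $\|U(0)\|_{L^2}=1$, and
\begin{equation}\label{en}
\|U(t)\|_{L^2}^2+2\int_0^t\|\na U\|_{L^2}^2\,dt'=1 .
\end{equation}
Let $X\eqdefa\|Dv\|_{L^2}$ and $Y\eqdefa\|\na Dv\|_{L^2}$. Condition \eqref{cond2} becomes
$$
X(0)^2+\|w(0)\|_{L^\infty}\le\rho\eqdefa c_\eta\delta^{2\eta}.
$$
We fix an even integer $q\ge\max\{12,6/\eta\}$, on which the constants may depend. Note that $\|w(0)\|_{L^q}\le\rho^{1-\frac2q}\le\rho^{\frac56}$. Assume that
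\begin{equation}\label{boot}
\mathcal E\eqdefa\sup_{[0,T]}X^2+\int_0^TY^2\,dt\le4\rho\andf\sup_{[0,T]}\|w\|_{L^q}\le\rho^{\frac34}.
\end{equation}
We are going to improve both bounds when $c_\eta$ is small.

Lemma \ref{lemH}, without weight, gives
\begin{equation}\label{estX}
\frac d{dt}X^2+Y^2\lesssim\|w\na v\|_{L^2}^2+\|v\|_{L^\infty}^2X^2 .
\end{equation}
For any $\Lambda>0$, we have $\int_{\R^3}|\xi|^{-2}(1+\Lambda^{-2}|\xi_\h|^2)^{-1}d\xi=C\Lambda$. By the Cauchy-Schwarz inequality,
$$
\|v\|_{L^\infty}^2\lesssim\Lambda\|\na v\|_{L^2}^2+\Lambda^{-1}Y^2 .
$$
Taking $\Lambda=\rho^{1/2}$ and using \eqref{en} and \eqref{boot}, we get $\int_0^T\|v\|_{L^\infty}^2dt\lesssim\rho^{1/2}$. Next, since $\|\na^2v\|_{L^2}\le Y/\delta$, the H\"older and Sobolev inequalities give
$$
\int_0^T\|w\na v\|_{L^2}^2\,dt\lesssim\rho^{\frac32}\int_0^T\|\na v\|_{L^2}^{2-\frac6q}\Bigl(\frac Y\delta\Bigr)^{\frac6q}dt\lesssim\rho^{\frac32}\delta^{-\eta}=c_\eta^{\frac12}\rho .
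$$
Inserting these bounds into \eqref{estX} yields $\mathcal E\le2\rho+Cc_\eta^{1/2}\rho\le3\rho$.

Now we multiply the equation of $w$ by $w^{q-1}$ and integrate by parts in the pressure term. By Lemma \ref{lemP},
$$
\frac d{dt}\|w\|_{L^q}^q+\|\na w^{\frac q2}\|_{L^2}^2\lesssim\int_{\R^3}P^2w^{q-2}\lesssim\bigl(\|v\|_{L^{2q}}^4+\|w\|_{L^{2q}}^4\bigr)\|w\|_{L^q}^{q-2}.
$$
Interpolation gives $\|w\|_{L^3}\le\rho^{1/4}$ and
$$
\|w\|_{L^{2q}}^4\|w\|_{L^q}^{q-2}\le\|w\|_{L^3}^2\|w\|_{L^{3q}}^q\lesssim\rho^{\frac12}\|\na w^{\frac q2}\|_{L^2}^2 .
$$
This term is thus absorbed, and $\frac d{dt}\|w\|_{L^q}^2\lesssim\|v\|_{L^{2q}}^4$. Moreover, we have
$$
|v|_{2q}^{2q}\lesssim|v|_2^2\,|\na_\h v|_2^{2q-2}\andf\sup_z|\na_\h v|_2^2\le2XY,
$$
so that $\|v\|_{L^{2q}}^4\lesssim(XY)^{2-\frac2q}$. Since $\int_0^TX^2dt\le1$ by \eqref{en}, we infer
$$
\int_0^T\|v\|_{L^{2q}}^4\,dt\lesssim\Bigl(\int_0^TY^2dt\Bigr)^{1-\frac1q}\Bigl(\int_0^TX^{2q-2}dt\Bigr)^{\frac1q}\lesssim\rho^{2-\frac3q}\le\rho^{\frac74}.
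$$
Consequently, $\|w\|_{L^q}^2\le\rho^{5/3}+C\rho^{7/4}\le\frac12\rho^{3/2}$.

By continuity, \eqref{boot} holds on the whole interval of existence. Together with \eqref{en}, it bounds $v$ in $H^1$ and $w$ in $L^2\cap L^q$. Hence $U$ is bounded in $L^4$.
\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
We let the vertical viscosity act until \eqref{cond2} holds. Put $\mu=1/\nu_\v$ and replace $u$ by $\mu u(\mu t,x)$. The viscosities become $(\mu\nu_\h,1)$ and the datum becomes $\mu u_0$. Choose $\sigma,\eta\in]0,1/10[$ such that
\begin{equation}\label{alpha}
\alpha(4-16\sigma-\eta)\geq1+\eta .
\end{equation}
Let $R=\mu^{-\sigma}$, $T=R^{-10}\mu^{-2}$ and $s=3+1/\sigma$. In what follows, constants depend on $u_0$ and $\sigma$ only.

Assume that on some interval $]0,T']$ with $T'\le T$,
\begin{equation}\label{boot2}
\int_0^{T'}\|\na u\|_{L^\infty}\,dt\le1\andf\|u(t)\|_{L^2}\le R^2\mu\,t^{-\frac14}.
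\end{equation}
The usual $H^s$ estimate, which does not use the viscosity, gives $\|u\|_{H^s}\lesssim\mu$. So the frequencies $|\xi|>R$ contribute $O(R^{3-s}\mu)=O(\mu^2)$ to the $H^1$ and $W^{1,\infty}$ norms of $u$. For $|\xi|\le R$, Duhamel's formula and \eqref{boot2} give
$$
|\widehat u(t,\xi)|\lesssim\mu e^{-t\xi_3^2}+R^5\mu^2\int_0^te^{-(t-t')\xi_3^2}\,\frac{dt'}{\sqrt{t'}} .
$$
On $\{|\xi|\le R\}$, the function $e^{-\tau\xi_3^2}$ has $L^2$ norm $O(R\tau^{-1/4})$ and $L^1$ norm $O(R^2\tau^{-1/2})$. Since $R^5\mu\sqrt t\le1$, we obtain
\begin{equation}\label{decay}
\begin{split}
\|u(t)\|_{L^2}+R^{-1}\|\na u(t)\|_{L^2}&\lesssim R\mu\,t^{-\frac14},\\
\|u(t)\|_{L^\infty}+R^{-1}\|\na u(t)\|_{L^\infty}&\lesssim R^2\mu\,t^{-\frac12}.
\end{split}
\end{equation}
In particular, $\int_0^{T'}\|\na u\|_{L^\infty}dt\lesssim R^{-2}$. For small $\mu$ this improves \eqref{boot2}. The solution therefore exists and satisfies \eqref{decay} on $]0,T]$. At time $T$, we get
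$$
\|u\|_{L^2}^2\bigl(\|\na u\|_{L^2}^2+\|u\|_{L^\infty}\bigr)\lesssim R^7\mu^3\bigl(R^9\mu^3+R^7\mu^2\bigr)\lesssim\mu^{5-16\sigma}.
$$
By \eqref{alpha}, this is smaller than $c_\eta(\mu\nu_\h)^{1+\eta}$ if the constant in \eqref{cond3} is large enough. Then part (1), applied to $u(T)$, shows that $u$ is global.
\end{proof}

\section{The case of vanishing horizontal viscosity}\label{S7}

This section is devoted to Theorem \ref{thm3}. We use the classical fact that, in a flow independent of $x_3$, the third component is a passive scalar whose gradient grows under differential rotation. A very tall column of this kind is almost unaffected by $\nu_\v$.

\begin{lem}\label{lemblock}
{\sl For each $n\geq1$ there are $R_n>0$ and a solenoidal field $a_n\in C_c^\infty(\{|x|<R_n\})$, with $\|a_n\|_{H^s}\le C_s2^{-n}$ for all $s$ and $\|a_n\|_{L^2}\le2^{-n}$, which have the following property. Let $\nu_\h=0$ and $1/n\le\nu_\v\le n$. Let $u$ be a solution of \eqref{NS} in the class \eqref{class}, with $\|u_0\|_{L^2}\le1$ and $u_0=a_n$ on $\{|x|\le2R_n\}$. Then $\|\na_\h u\|_{L^\infty(\R^+;L^2)}>n$.}
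\end{lem}

\begin{proof}
Let $(r,\theta)$ be polar coordinates in $\R^2$, and fix $0\not\equiv\Omega\in C_c^\infty(]1,2[)$. We define
\begin{gather*}
V=r\Omega(r)e_\theta,\qquad\Pi_0=-\int_r^\infty r'\Omega(r')^2\,dr',\\
W=\Omega(r)\cos\bigl(\theta-\tau\Omega(r)\bigr),\qquad\Xi=-r\Omega(r)\sin\bigl(\theta-\tau\Omega(r)\bigr)e_\theta .
\end{gather*}
They satisfy
$$
V\cdot\na_\h V+\na_\h\Pi_0=0,\quad\p_\tau W+V\cdot\na_\h W=0,\quad\dive_\h V=0,\quad\dive_\h\Xi=-W,
$$
and $\|\na_\h W(\tau)\|_{L^2(\R^2)}\to\infty$ as $\tau\to\infty$. Take $\chi,\chi_1\in C_c^\infty(\R)$ with $\chi_1\not\equiv0$ and $\chi=1$ on the support of $\chi_1$. For $\lambda\in]0,1]$ and $b=c\,2^{-n}\sqrt\lambda$, we set
$$
u_{\rm a}\eqdefa b\,\bigl(\chi V+\lambda\chi_1'\Xi,\ \chi_1W\bigr)\andf p_{\rm a}\eqdefa b^2\chi^2\Pi_0,
$$
where $\chi,\chi_1,\chi_1'$ are evaluated at $\lambda x_3$ and $W,\Xi$ at $\tau=bt$. Then $\dive u_{\rm a}=0$. If the constant $c$ is small, $a_n\eqdefa u_{\rm a}(0)$ satisfies the stated bounds, whatever $\lambda$ is.

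For $T=\tau_n/b$, the norms of $\na_\h u_{\rm a}^3(T)$ and $\D_\h u^3_{\rm a}(T)$ in $L^2$ do not depend on $\lambda$. We fix $\tau_n$ so large that
$$
A\eqdefa\|\na_\h u_{\rm a}^3(T)\|_{L^2}\geq n+1 .
$$
On $[0,T]$, the error
$$
f\eqdefa\p_tu_{\rm a}+u_{\rm a}\cdot\na u_{\rm a}-\nu_\v\p_3^2u_{\rm a}+\na p_{\rm a}
$$
is bounded by $C_n(b^2\lambda+b\lambda^2)$, and it is supported in a set of measure $O(1/\lambda)$. Therefore
\begin{equation}\label{err}
\int_0^T\|f\|_{L^2}\,dt\le C_n\lambda\andf\int_0^T\|\na u_{\rm a}\|_{L^\infty}\,dt\le C_n,
\end{equation}
with $C_n$ independent of $\lambda$.

Suppose now that $\|\na_\h u\|_{L^\infty(\R^+;L^2)}\le n$. In view of the inequality
\begin{equation}\label{L4}
\|u\|_{L^4}^4\lesssim\|u\|_{L^2}\|\na_\h u\|_{L^2}^2\|\p_3u\|_{L^2},
\end{equation}
we have $u\in L^2_{\rm loc}(\R^+;H^1)$ and $\p_tu\in L^2_{\rm loc}(\R^+;H^{-1})$. Hence $u\in C(\R^+;L^2)$, and the energy identities below are justified. In particular, $\|u\|_{L^2}\le1$ and $\int_0^\infty\|\p_3u\|_{L^2}^2dt\le n$.

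Let $R\geq1$ be so large that $u_{\rm a}$ and $p_{\rm a}$ are supported in $\{|x|<R\}$. Let $\zeta\ge0$ be a standard cut-off function, equal to $1$ on this ball and supported in $\{|x|\le2R\}$. The difference $Z=u-u_{\rm a}$ satisfies
\begin{align*}
\frac12\frac d{dt}\int_{\R^3}\zeta|Z|^2\le{}&\|\na u_{\rm a}\|_{L^\infty}\int_{\R^3}\zeta|Z|^2+\|f\|_{L^2}\|\sqrt\zeta Z\|_{L^2}\\
&+\int_{\R^3}\Bigl(\bigl(\tfrac12|u|^2+p\bigr)u\cdot\na\zeta+\frac{\nu_\v}2|u|^2\p_3^2\zeta\Bigr).
\end{align*}
Since $\|p\|_{L^2}\lesssim\|u\|_{L^4}^2$, it follows from \eqref{L4} that the last term has time integral at most $C_{n,T}/R$. If $u_0=a_n$ on $\{|x|\le2R\}$, Gronwall's lemma and \eqref{err} give
$$
\|\sqrt\zeta Z(T)\|_{L^2}\le C_n\lambda+C_{n,T}R^{-\frac12}.
$$
We choose first $\lambda$, and then $R=R_n$, so that $\|\sqrt\zeta Z(T)\|_{L^2}\|\D_\h u_{\rm a}^3(T)\|_{L^2}<1$. At time $T$, this yields
$$
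A^2=\int_{\R^3}\na_\h u^3\cdot\na_\h u_{\rm a}^3+\int_{\R^3}Z^3\D_\h u^3_{\rm a}<nA+1,
$$
which contradicts $A\geq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose points $x_n$ such that the balls $\{|x-x_n|\le2R_n\}$ are disjoint, and let $u_0=\sum_{n\ge1}a_n(\cdot-x_n)$. Then $u_0\in H^\infty$ and $\|u_0\|_{L^2}\le1$. Suppose that a solution in the class \eqref{class} exists for some $\nu_\v>0$. Lemma \ref{lemblock}, translated by $x_n$, gives $\|\na_\h u\|_{L^\infty(\R^+;L^2)}>n$ for all large $n$. This is absurd.
\end{proof}

\appendix
\section{The proof of Lemmas \ref{lemH} and \ref{lemGN}}

\begin{proof}[Proof of Lemma \ref{lemH}]
Let $\omega=\curl_\h v=\p_1v^2-\p_2v^1$ and $g=\p_zU$. Since $\dive_\h v=-\delta\p_zw$, the two dimensional div-curl identity gives, on each horizontal plane,
$$
H=|\omega|_2^2+\delta^2|g|_2^2\andf K=|\na\omega|_2^2+\delta^2|\na g|_2^2 .
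$$
We also have the pointwise bounds $|\omega|+\delta|g|\lesssim|Dv|$ and $|\na\omega|+\delta|\na g|\lesssim|\na Dv|$. From \eqref{S}, we deduce that $\na^\delta\cdot g=0$ and
\begin{align*}
\p_t\omega-\D\omega&=-\beta\bigl(\delta^{-1}\dive_\h(v\omega)+\curl_\h(w\p_zv)\bigr),\\
\p_tg-\D g&=-\beta\bigl(U\cdot\na^\delta g+g\cdot\na^\delta U+\na^\delta\p_zP\bigr).
\end{align*}
We multiply these equations by $\phi\omega$ and $\delta^2\phi g$ respectively, and integrate over $\R^3$. The left sides add up to
$$
\frac12\frac d{dt}\int_\R\phi H+\int_\R\phi K-\frac12\int_\R\phi''H .
$$
On the right sides, integration by parts gives (all integrals being over $\R^3$)
\begin{align*}
\delta^{-1}\int\phi\,\omega\dive_\h(v\omega)&=-\frac12\int\phi\,\omega^2\p_zw=\int\phi\,w\omega\p_z\omega+\frac12\int\phi'w\omega^2,\\
\int\phi\,\omega\curl_\h(w\p_zv)&=-\int\phi\,w\p_zv\cdot\na_\h^\perp\omega,\\
\delta^2\int\phi\,(U\cdot\na^\delta g)\cdot g&=-\frac{\delta^2}2\int\phi'w|g|^2,\\
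\delta^2\int\phi\,(g\cdot\na^\delta U)\cdot g&=-\delta^2\int\phi\,U\cdot(g\cdot\na^\delta g)-\delta^2\int\phi'\p_zw\,U\cdot g,\\
\delta^2\int\phi\,g\cdot\na^\delta\p_zP&=\delta^2\int P\bigl(\phi''\p_zw+\phi'\p_z^2w\bigr).
\end{align*}
Moreover,
$$
\delta^2U\cdot(g\cdot\na^\delta g)=v\cdot\bigl(\delta\p_zv\cdot\na_\h\p_zv\bigr)+w\p_zv\cdot\na_\h(\delta\p_zw)+(\delta\p_zw)\,U\cdot(\delta\p_zg).
$$
Thus the terms in which $\phi$ is not differentiated are bounded by
$$
C\int\phi\bigl(|w\p_zv|+|U||Dv|\bigr)|\na Dv| .
$$
The remaining terms, which vanish when $\phi$ is replaced by $1$, are bounded by
$$
C\int\phi\bigl(|U||Dv|^2+|P||Dv|+|P||\na Dv|\bigr).
$$
Each of these expressions carries a factor $\beta\le1$, and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemGN}]
We use the Gagliardo-Nirenberg inequalities on $\R^2$ together with $|U|_2\le1$. First,
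$$
|v|_4^4\lesssim|\na_\h v|_2^2\le H\le d\andf m\lesssim|\na_\h w|_2^2\le d .
$$
Next, $|\na_\h v|_2^4\le|v|_2^2|\D_\h v|_2^2\lesssim K$, so that
$$
|v|_4^8+|v|_6^6\lesssim|\na_\h v|_2^4\lesssim K .
$$
The function $w^2$ satisfies $|w^2|_1\le1$ and $|\na_\h w^2|_2^2\le4N$. Hence
$$
|w|_4^8+|w|_6^6=|w^2|_2^4+|w^2|_3^3\lesssim N .
$$
Finally, writing $|\p_zv|_2^4=\langle\p_zv\cdot\p_zv\rangle|\p_zv|_2^2$ and integrating by parts in $z$, we get
$$
\int\phi|\p_zv|_2^4\le3\int\phi|\p_z^2v|_2|\p_zv|_2^2+\int\phi|\p_zv|_2^3 .
$$
By Young's inequality,
$$
\delta^4\int\phi|\p_zv|_2^4\lesssim\delta^4\int\phi\bigl(|\p_z^2v|_2^2+1\bigr)\lesssim\int\phi K+1 .
$$
Together with $|\na_\h v|_2^4\lesssim K$, this proves the last assertion.
\end{proof}

\end{document}
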